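\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On impulse growth for anti-parallel axisymmetric flows:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Choi and Jeong on anti-parallel axisymmetric Euler flows without swirl: on the upper half-space, the vertical moment of the vorticity strictly decreases, while the impulse strictly increases and grows at least like a power of time. Both signs can be read off from the Biot--Savart law in Cartesian coordinates, and the growth follows from Chebyshev's inequality and the mean value theorem. The proof uses no elliptic integrals, no kinetic energy and no integration by parts. It gives the exponent $\frac29$ in place of the original $\frac2{15}-\varepsilon$.
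\end{abstract}

\tableofcontents

\section{Introduction}

The vorticity $\omega$ and the velocity $u$ of an ideal incompressible fluid in $\R^3$ obey the Euler equations
\begin{equation}\label{eq:Euler}
\partial_t\omega+u\cdot\nabla\omega=\omega\cdot\nabla u,\qquad
u(t,x)=\frac1{4\pi}\int_{\R^3}\frac{\omega(t,y)\times(x-y)}{|x-y|^3}\ud y .
\end{equation}
A basic example of vortex stretching is the head-on collision of two opposite vortex rings, which widen as they approach each other. Choi and Jeong \cite{CJ} proved that, on average, the approach never reverses and the widening is unbounded. The purpose of this note is to prove their theorem by elementary means.

\subsection{Main result}

Let $(r,\theta,z)$ be cylindrical coordinates. A flow is \textit{axisymmetric without swirl} if $\omega=\omega^\theta(t,r,z)e_\theta$. For such flows, \eqref{eq:Euler} says that the relative vorticity is transported:
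\begin{equation}\label{eq:xi}
\partial_t\xi+u\cdot\nabla\xi=0,\qquad \xi:=\omega^\theta/r .
\end{equation}
Initial data of this form with
\begin{equation}\label{eq:class}
\omega_0,\ \xi_0\in L^1\cap L^\infty(\R^3)
\end{equation}
generate a unique global solution \cite{UY,Da}. The collision is modeled by the \textit{anti-parallel} condition
\begin{equation}\label{eq:odd}
\omega_0^\theta(r,-z)=-\omega_0^\theta(r,z),\qquad \omega_0^\theta(r,z)\le0\quad\mbox{for } z\ge0,
\end{equation}
and is measured by the impulse and the vertical moment of the upper half of the vorticity,
\[
P(t):=\iint_{[0,\infty)^2}-r^2\omega^\theta(t,r,z)\ud r\ud z,\qquad
Z(t):=\iint_{[0,\infty)^2}-z\,\omega^\theta(t,r,z)\ud r\ud z .
\]

\begin{theorem}[Monotonicity and growth]\label{thm:main}
Let $\omega_0$ satisfy \eqref{eq:class} and \eqref{eq:odd}, with $0<Z(0)<\infty$ and $0<P(0)<\infty$. Then $Z$ is strictly decreasing and $P$ is strictly increasing on $[0,\infty)$. Moreover, for all $t\ge0$,
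\begin{equation}\label{eq:growth}
P(t)\ge c\,(1+t)^{\frac29}
\end{equation}
and
\begin{equation}\label{eq:support}
\sup\Big\{\sqrt{x_1^2+x_2^2}\ :\ x\in\supp\omega(t,\cdot)\Big\}\ge c\,(1+t)^{\frac19}.
\end{equation}
The constant $c>0$ depends only on $P(0)$, $Z(0)$, $\nrm{\xi_0}_{L^1}$ and $\nrm{\xi_0}_{L^\infty}$.
\end{theorem}

\begin{remark}
The hypotheses are those of \cite[Theorem 1.1]{CJ}, where the two exponents are $\frac2{15}-\varepsilon$ and $\frac1{15}-\varepsilon$. Thus Theorem \ref{thm:main} contains that result in full. Faster rates are already known, as we recall next; the contribution here is the proof. Its only outside input is the classical well-posedness theory needed to speak of the solution.
\end{remark}

\subsection{Discussion}

\noindent\textbf{Proofs based on the kinetic energy}. The argument of \cite{CJ} is modeled on the work of Iftimie--Sideris--Gamblin \cite{ISG} on planar flows in a quadrant. It writes $\dot Z$ and $\dot P$ as symmetrized double integrals against the vorticity. The sign of $\dot Z$ comes from identities for complete elliptic integrals. The growth comes from bounding the conserved energy in terms of $P$ and $\dot P$, by means of kernel comparisons, singular integral estimates and several applications of H\"older's inequality. Gustafson--Miller--Tsai \cite{GMT} refined this scheme to reach $t^{3/4-\varepsilon}$ for smooth solutions; in three dimensions they rely on the elliptic integral computation of \cite{CJ}. For compactly supported data, Cao--Fan--Qin \cite{CFQ} obtained the rate $t^{3/2}(\log t)^{-5/2}$ by using two further monotone moments to locate the energy.

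\medskip

\noindent\textbf{The proof based on velocity identities}. The simplest earlier proof known to us is that of Egamberganov--Yao \cite{EY}. They first derive the identities
\[
\dot P=\int_0^\infty r\,u^r(r,0)^2\ud r,\qquad
-\dot Z=\frac12\int_0^\infty u^z(0,z)^2\ud z+\iint_{[0,\infty)^2}\frac{(u^r)^2}{r}\ud r\ud z .
\]
They then show that the integral of $u^r(r,0)$ over a window $(1+t)^{-1/3}\lesssim r\lesssim1+t$ stays bounded below, and deduce $P\gtrsim t/\log t$ from the Cauchy--Schwarz inequality. Our proof needs neither these identities nor any estimate of the velocity on the axis or the symmetry plane. Once $\dot Z$ and $\dot P$ are written down, the kernels are only estimated pointwise.

\medskip

\noindent\textbf{Upper bounds}. One always has $P\lesssim(1+t)^2$ \cite{EY}, in agreement with the scenario of Childress \cite{Ch}. A recent preprint of del Pino--Juneman--Musso--Wei \cite{DJMW} constructs colliding rings that attain this rate.

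\subsection{Outline of the proof}

The proof rests on two observations.
\begin{itemize}
\item \textbf{Symmetrize before integrating in the angle}. In Cartesian coordinates, the kernel of the vertical velocity contains the factor $y_h\cdot(y_h-x_h)$, where $x_h,y_h$ are the horizontal parts of $x,y$. Its symmetrization is the square $\frac12|x_h-y_h|^2$. This gives $\dot Z<0$ at once.
\item \textbf{Half of the vorticity lies in a box}. The moments $Z$ and $P$ keep most of the vorticity in $z\lesssim1$, $r\lesssim P^{1/2}$. Since $\xi$ is bounded, little of it fits in $r\ll1$ or in $z\ll P^{-1}$. On the remaining box, the kernel of $\dot P$ has angular average at least of order $P^{-7/2}$. Hence $\dot P\gtrsim P^{-7/2}$.
\end{itemize}
Several ingredients are borrowed. The two moments and the use of symmetrization come from \cite{ISG,CJ}, and formula \eqref{eq:Pdot} below appears in cylindrical coordinates in the proof of \cite[Lemma 3.2]{CJ}. The idea of deriving the growth from the conserved vorticity mass, rather than from the energy, is due to \cite{EY}, where $-\dot Z$ is also bounded below in terms of the mass in $\{r\le R\}$. Trapping mass in a box and bounding a positive kernel there is used for a different purpose in \cite[Section 5]{CJ}. We have not found in the literature the form \eqref{eq:Zdot} of $\dot Z$, or the observation that a pointwise kernel bound already closes a differential inequality for $P$.

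\subsection{Notation and conventions}

We write $x=(x_h,x_3)$ with $x_h\in\R^2$, so that $r=|x_h|$ and $z=x_3$. The mirror image of $x$ is $x^*=(x_h,-x_3)$, and $\R^3_+=\{x_3>0\}$. Lebesgue norms are taken over $\R^3$. A dot denotes a time derivative, and $t$ is often omitted.

\section{Preliminaries}

\subsection{The transported measure}

We use the following standard facts (\cite{UY,Da}; they are also the starting point of \cite{CJ}). Under \eqref{eq:class}, there is a unique global solution, axisymmetric without swirl, with $\omega,\xi\in L^\infty([0,T];L^1\cap L^\infty)$ for every $T>0$. Its velocity has a unique flow $\Phi_t$, which consists of volume-preserving homeomorphisms of $\R^3$, and $\xi(t,\Phi_t(x))=\xi_0(x)$.

By uniqueness, $\xi$ remains odd in $x_3$. Hence $\Phi_t$ commutes with $x\mapsto x^*$, and so preserves the plane $\{x_3=0\}$ and the half-space $\R^3_+$. It follows that
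\[
\mathrm{d}\mu_t:=-\frac1{2\pi}\,\xi(t,x)\ud x\qquad\mbox{on }\R^3_+
\]
is a positive measure, invariant under rotations about the axis, and equal to the image of $\mu_0$ under $\Phi_t$. In this notation,
\[
P=\int|x_h|^2\ud\mu,\qquad Z=\int x_3\ud\mu .
\]
The mass $m:=\mu(\R^3_+)=\frac1{4\pi}\nrm{\xi_0}_{L^1}$ is positive and independent of time. With $A:=\nrm{\xi_0}_{L^\infty}$, the density of $\mu$ is at most $A/(2\pi)$, so
\begin{equation}\label{eq:cylinder}
\mu(\{r\le\rho,\ z\le\ell\})\le\tfrac12A\rho^2\ell\qquad\mbox{for all }\rho,\ell>0 .
\end{equation}

Splitting the integral at $|x-y|=1$ gives
\begin{equation}\label{eq:abs}
\sup_{x\in\R^3}\int_{\R^3}\frac{|\omega(y)|}{|x-y|^2}\ud y\le4\pi\nrm{\omega}_{L^\infty}+\nrm{\omega}_{L^1},
\end{equation}
so $u$ is bounded on $[0,T]\times\R^3$. Therefore, for $f(x)=x_3$ or $f(x)=|x_h|^2$, the time derivative of $f(\Phi_t(x))$ is bounded on $[0,T]$ by $C_T(1+|x_h|)$, which is $\mu_0$-integrable. Since $\int f\ud\mu_t=\int f\circ\Phi_t\ud\mu_0$, the moments $Z$ and $P$ are finite and locally Lipschitz in time, and for almost every $t$,
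\begin{equation}\label{eq:moments}
\dot Z=\int u_3\ud\mu,\qquad \dot P=2\int x_h\cdot u_h\ud\mu .
\end{equation}

\subsection{Biot--Savart law}

Since $\omega(y)=\xi(y)(-y_2,y_1,0)$, we have
\[
\omega(y)\times(x-y)=\xi(y)\,\big((x_3-y_3)\,y_h,\ y_h\cdot(y_h-x_h)\big).
\]
Insert this in \eqref{eq:Euler} and use $\xi(y^*)=-\xi(y)$ to fold the lower half-space onto the upper one. The result is
\begin{align}
u_h(x)&=\frac12\int y_h\left(\frac{x_3+y_3}{|x-y^*|^3}-\frac{x_3-y_3}{|x-y|^3}\right)\mathrm{d}\mu(y),\label{eq:uh}\\
u_3(x)&=-\frac12\int y_h\cdot(y_h-x_h)\left(\frac1{|x-y|^3}-\frac1{|x-y^*|^3}\right)\mathrm{d}\mu(y).\label{eq:u3}
\end{align}

\section{Key inequalities}

Both signs will come from the identities
\begin{equation}\label{eq:distances}
|x-y^*|^2-|x-y|^2=4x_3y_3,\qquad |x+y|^2-|x-y^*|^2=4\,x_h\cdot y_h .
\end{equation}

\subsection{Monotonicity of the moments}

\begin{lemma}\label{lem:monotone}
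For almost every $t$,
\begin{align}
-\dot Z&=\frac14\iint|x_h-y_h|^2\left(\frac1{|x-y|^3}-\frac1{|x-y^*|^3}\right)\mathrm{d}\mu(x)\ud\mu(y),\label{eq:Zdot}\\
\dot P&=\frac12\iint(x_3+y_3)(x_h\cdot y_h)\left(\frac1{|x-y^*|^3}-\frac1{|x+y|^3}\right)\mathrm{d}\mu(x)\ud\mu(y).\label{eq:Pdot}
\end{align}
Both integrands are positive almost everywhere on $\R^3_+\times\R^3_+$. Consequently, $Z$ is strictly decreasing and $P$ is strictly increasing.
\end{lemma}

\begin{proof}
Substitute \eqref{eq:uh} and \eqref{eq:u3} into \eqref{eq:moments}. For $x,y\in\R^3_+$, each term in the integrands of \eqref{eq:uh} and \eqref{eq:u3} is at most $|y_h|/|x-y|^2$ in size, and $|y_h|\ud\mu(y)=\frac1{2\pi}|\omega(y)|\ud y$. By \eqref{eq:abs} and $\int(1+|x_h|)\ud\mu<\infty$, each of the resulting double integrals converges absolutely. We may therefore exchange the names of $x$ and $y$, which leaves $|x-y|$ and $|x-y^*|$ unchanged.

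For $\dot Z$, average the double integral with its exchanged copy. Since
\[
y_h\cdot(y_h-x_h)+x_h\cdot(x_h-y_h)=|x_h-y_h|^2,
\]
this gives \eqref{eq:Zdot}. For $\dot P$, the term containing $x_3-y_3$ is antisymmetric and drops out, leaving
\[
\dot P=\iint\frac{(x_3+y_3)(x_h\cdot y_h)}{|x-y^*|^3}\ud\mu(x)\ud\mu(y).
\]
The rotation $y_h\mapsto-y_h$ preserves $\mu$, changes the sign of $x_h\cdot y_h$, and turns $x-y^*$ into $x+y$. Averaging the integral with its rotated copy gives \eqref{eq:Pdot}.

By \eqref{eq:distances}, the large parenthesis in \eqref{eq:Zdot} is positive, and the one in \eqref{eq:Pdot} has the sign of $x_h\cdot y_h$. So the integrands are positive outside the null sets $\{x_h=y_h\}$ and $\{x_h\cdot y_h=0\}$, respectively. As $\mu$ is nonzero and absolutely continuous, $\dot Z<0<\dot P$ for almost every $t$. Strict monotonicity follows because $Z$ and $P$ are locally Lipschitz.
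\end{proof}

\subsection{Lower bound on the derivative of $P$}

\begin{lemma}\label{lem:box}
For almost every $t$, and every set $S=\{a\le r\le R,\ \delta\le z\le H\}$ with $a,R,\delta,H>0$,
\[
\dot P\ge\frac{3\,\delta\,a^4}{32\,(R+H)^5}\,\mu(S)^2 .
\]
\end{lemma}

\begin{proof}
For $x,y\in S$, both $|x-y^*|$ and $|x+y|$ are at most $D:=2(R+H)$. The derivative of $s\mapsto s^{-3/2}$ is at most $-\frac32D^{-5}$ on $(0,D^2]$. Hence the mean value theorem and \eqref{eq:distances} give
\[
(x_h\cdot y_h)\left(\frac1{|x-y^*|^3}-\frac1{|x+y|^3}\right)\ge\frac{6\,(x_h\cdot y_h)^2}{D^5}.
\]
The integrand of \eqref{eq:Pdot} is nonnegative, so we may restrict it to $S\times S$, where $x_3+y_3\ge2\delta$. This yields
\[
\dot P\ge\frac{6\delta}{D^5}\iint_{S\times S}(x_h\cdot y_h)^2\ud\mu(x)\ud\mu(y)
=\frac{3\delta}{D^5}\left(\int_S r^2\ud\mu\right)^2\ge\frac{3\delta a^4}{D^5}\,\mu(S)^2 .
\]
The equality holds because $S$ and $\mu$ are rotation invariant and $\cos^2\theta$ has mean $\frac12$.
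\end{proof}

\section{Infinite growth of the impulse}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The monotonicity statements were proved in Lemma \ref{lem:monotone}. For the growth, fix $t$ and let $S$ be the set in Lemma \ref{lem:box} with
\[
H=\frac{8Z(0)}m,\qquad R=R(t)=\left(\frac{8P(t)}m\right)^{\frac12},\qquad
a=\left(\frac m{4AH}\right)^{\frac12},\qquad \delta=\frac m{4AR^2}.
\]
The complement of $S$ in $\R^3_+$ is covered by the four sets
\[
\{z>H\},\qquad\{r>R\},\qquad\{r\le a,\ z\le H\},\qquad\{r\le R,\ z\le\delta\}.
\]
Each has $\mu$-measure at most $m/8$: the first two by Chebyshev's inequality and $Z(t)\le Z(0)$, and the last two by \eqref{eq:cylinder}. Thus $\mu(S)\ge m/2$, and Lemma \ref{lem:box} gives, for almost every $t$,
\[
\dot P\ge\frac{3\,a^4m^3}{512\,A}\cdot\frac1{R^2(R+H)^5}.
\]
Here $a$, $m$, $A$ and $H$ do not depend on time. Since $P$ is increasing, $R+H\le(1+H/R(0))R$. Therefore
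\[
\dot P\ge c_0\,P^{-\frac72},
\]
where $c_0>0$ depends only on $m$, $A$, $Z(0)$ and $P(0)$. Integrating, we obtain
\[
P(t)^{\frac92}\ge P(0)^{\frac92}+\tfrac92c_0t\qquad\mbox{for all }t\ge0,
\]
which implies \eqref{eq:growth}. Finally, $P(t)\le m\sup\{|x_h|^2:x\in\supp\omega(t,\cdot)\}$, so \eqref{eq:support} follows from \eqref{eq:growth} after adjusting $c$.
\end{proof}

\end{document}
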